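# Chaos in Planar Small-World Networks on Every Large Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang's delay model of spreading in small-world networks was argued to be chaotic beyond a critical length scale. The argument treats a one-dimensional lattice and replaces the delay equation by the logistic map. We prove chaos for the delay equation itself on a two-dimensional lattice, for every sufficiently large length scale or delay. The response has small and large bursts in any order in which no two small bursts are adjacent. The topological entropy is at least $c\tau^{-9/4}$, where $\tau$ is the effective delay, and it vanishes in the same range of amplitudes when $\tau<1/\sqrt2$. The proof uses no numerical computation.

## 1 Introduction

The networks of Watts and Strogatz [1] combine local clustering with short distances. Newman and Watts [2] and Moukarzel [3] described spreading on them by linear equations. Yang [4] added a waiting time $\delta$ and a congestion coefficient $\mu$. For lattice dimension $d=1$ and $\delta=1$, he replaced the derivative by a single difference step and obtained the logistic map. From it he predicted chaos when the length scale $\xi$ exceeds $\sqrt{1.401/\mu}$.

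Chaos in such a difference scheme does not imply chaos in the delay equation. Later studies of the model concern stability, Hopf bifurcation and control, for example [5] and, for $d=2$, [6]. We know of no published proof of chaos in it. For other scalar delay equations, the classical analytic proofs use specially constructed feedback functions [7,8]. Hénot, Lessard and Mireles James [9] recently gave a computer-assisted proof for the Mackey–Glass equation, valid near one parameter point.

The aim of this paper is to prove chaos for the undiscretized planar model on a whole half-line of parameters. We start from periodic solutions whose period divides the delay, an instance of the reappearance studied in [10,11]. We tune the period so that a displacement wave of the pulses is in 2:1 resonance with a weakly damped wave. The amplitudes then obey a perturbation of the Vyshkind–Rabinovich system [12], whose reduction to a one-dimensional map follows the idea of Hughes and Proctor [13]. Finally, we turn the orbits of this map into exact solutions.

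## 2 Nonlinear Model for Small-World Networks

In the rescaled time $\hat t$ of [4], the influenced volume satisfies
$$V^{(d)}(\hat t)=\xi^d+V(\hat t-\delta)-\mu\xi^dV^2(\hat t-\delta).\tag{1}$$
Take $d=2$. Let $V_-<V_+$ be the equilibria, and put $V=V_-+(V_+-V_-)u$ and $t=(1+4\mu\xi^4)^{1/4}\hat t$. Then
$$u''(t+\tau)=f(u(t)),\qquad f(u)=u-u^2,\qquad \tau=\delta(1+4\mu\xi^4)^{1/4}.\tag{2}$$

Let $\Omega_\tau\subset C^1[-\tau,0]$ consist of the states of solutions on $\mathbb R$ with $-1\le u\le2$. It is compact and invariant. Define the *activity*
$$\mathcal E(t)=c_\tau\int_{t-\tau}^t\big(u(t'+\tau)-u(t')\big)^2dt',$$
which is a continuous function of the state at time $t$. A *burst* is a component of $\{\mathcal E>0.1\}$ on which $\mathcal E$ exceeds $0.2$ somewhere. Its *height* is the maximum of $\mathcal E$ on it.

**Theorem.** *There are constants $\tau_*,c>0$ with the following properties.*

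*(i) For every $\tau\ge\tau_*$ there is a normalization $c_\tau>0$ such that each sequence $\iota\in\{0,1\}^{\mathbb Z}$ without two consecutive zeros is realized in $\Omega_\tau$. That is, some solution has its $j$th burst of height below $1$ if $\iota_j=0$ and above $1$ if $\iota_j=1$, for all $j$. The topological entropy on $\Omega_\tau$ is at least $c\tau^{-9/4}$.*

*(ii) For $0<\tau<1/\sqrt2$ the topological entropy on $\Omega_\tau$ is zero.*

In particular, for any $\mu,\delta>0$ the planar model is chaotic for **all**
$$\xi\ge\xi_*=\frac{\tau_*}{\sqrt2\,\delta\,\mu^{1/4}}.$$

*Proof of (ii).* Take averages and $L^2$ norms with respect to an invariant probability measure. Since $\langle f(u)u'\rangle=0$, equation (2) gives
$$\int_0^\tau\langle u''(0)u''(r)\rangle\,dr=0.$$
From $\langle u'^4\rangle=-3\langle(u-\frac12)u'^2u''\rangle$ we get $\|u'^2\|\le\frac92\|u''\|$. Differentiating (2) twice then gives $\|u''''\|\le12\|u''\|$, so $\|u'''\|^2\le12\|u''\|^2$. Hence $\langle u''(0)u''(r)\rangle\ge(1-6r^2)\|u''\|^2$, and $0\ge\tau(1-2\tau^2)\|u''\|^2$. Thus every invariant measure is supported on the equilibria, and the variational principle gives (ii). ∎

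The rest of the paper proves (i). We fix a large constant $K$, then a large integer $M$, and then let $\tau\to\infty$. We use an integer $n$ and put
$$P=\tau/n=\tfrac54\log\tau+O(1),\qquad \epsilon=e^{-P}\asymp\tau^{-5/4},\qquad \rho=\sqrt{\epsilon\tau}\asymp\tau^{-1/8}.$$
The symbols $\lesssim$ and $\tilde O$ allow a factor $CP^C$, whereas $\asymp$ and $O$ allow only constants.

## 3 Chaos in Small-World Networks

### 3.1 Pulse trains

The equation $p''=f(p)$ has the pulse $h(x)=\frac32\operatorname{sech}^2(x/2)$. For large $P$ it has an even $P$-periodic solution $p$ close to $h$ on $[-P/2,P/2]$. On that interval $p\asymp e^{-|x|}$, and each derivative is $O(e^{-|x|})$. Because $\tau=nP$, the function $p$ solves (2).

Put $b=f'(p)=1-2p$. Let $\mathcal H_k$ be the space of functions with $y(x+P)=e^{ik}y(x)$, with the $L^2$ product over one period. On $\mathcal H_k$ the linearization of (2) is
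$$L_k=e^{ink}\partial^2-b.$$

Choose a partition of unity $\chi_j(x)=\chi_0(x-jP)$ with bounded derivatives and with transitions within distance $1$ of the points $(j\pm\frac12)P$. For a sequence $a$ write $\chi_a=\sum a_j\chi_j$. Set $\phi_k=\sum_j e^{ijk}\chi_jp'$.

**Lemma 1.** *For $|k|\le\pi$, the operator $\partial^2-b$ on $\mathcal H_k$ has exactly one eigenvalue $\sigma(k)$ in $[-\frac12,\frac12]$. It satisfies $\sigma(k)\asymp\epsilon k^2$ and has an eigenfunction $\Phi_k$ with $\|\Phi_k-\phi_k\|_{H^2}=O(\sqrt\epsilon|k|)$.*

*Proof.* On the line, $\partial^2-1+2h$ has the simple eigenvalues $\frac54,0,-\frac34$ and essential spectrum $(-\infty,-1]$ [14, §23]. Localization to the single well in each period gives the count, uniformly in $k$. Since $\|(\partial^2-b)\phi_k\|=O(\sqrt\epsilon|k|)$, we may take for $\Phi_k$ the spectral projection of $\phi_k$.

For the eigenvalue, use the trial function equal to $e^{ijk}p'$ on the $j$th period. It is continuous, and its derivative jumps at $P/2$ by $J=(e^{ik}-1)p''(P/2)$. Remove the jump by adding $\frac J2e^{-|x-P/2|}$, cut off at distance $P/4$ and extended to $\mathcal H_k$. The operator maps the sum to a function of norm $o(|J|)$, and its quadratic form equals $(\frac12+o(1))|J|^2$. By the Kato–Temple inequality, an isolated eigenvalue differs from the Rayleigh quotient by at most a constant times the squared residual. So $\sigma(k)\asymp|J|^2\asymp\epsilon k^2$. ∎

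The next lemma produces a resonance at every large delay.

**Lemma 2.** *For every large $\tau$ we can choose $n$ as above, an odd multiple $\theta$ of $\pi/n$ with $\theta\to1$, and $\Theta=\theta+o(1/n)$, so that the following hold.*

*(a) On $\mathcal H_k$ we have $\|(\partial^2+b)^{-1}\|\lesssim|\cos k-\cos\Theta|^{-1}$.*

*(b) The operator $L_\theta=-\partial^2-b$ has a simple eigenvalue $\sigma_1\in[K\epsilon P,2K\epsilon P]$, at distance at least $c/P$ from the rest of its spectrum. Its unit eigenfunction $\Psi_1$ satisfies*
$$\|\Psi_1'\|\to1,\qquad|\langle\Psi_1',\Psi_1\rangle|\asymp1,\qquad\Big|\int_{-P/2}^{P/2}p'\Psi_1^2\Big|\asymp P^{-1}.$$

*Proof.* The barrier equation $y''+(1-2h)y=0$ has transmission probability [14, §25]
$$\kappa^{-2}=\frac{\sinh^22\pi}{\sinh^22\pi+\cosh^2(\pi\sqrt{47}/2)}<1.$$
If its even and odd solutions behave like $\cos(x+\eta_e)$ and $\sin(x+\eta_o)$ at $+\infty$, then $|\cos(\eta_e-\eta_o)|=1/\kappa$. Consequently the half-trace of the period matrix of $y''+by=0$ is
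$$\Delta(P)=\kappa\cos(P+\eta_0)+o(1)$$
for a constant $\eta_0$.

This expansion can be differentiated twice. Indeed, $\partial_Pp$ and $\partial_P^2p$ solve the linearized Neumann problem on $[0,P/2]$ with data $O(\sqrt\epsilon)$. That problem is uniformly invertible because $h'$ is odd. So both functions are $O(\sqrt\epsilon)$, and variation of constants gives errors $O(P\sqrt\epsilon)$.

Choose $P_*=\frac54\log\tau+O(1)$, in a fixed class modulo $2\pi$, with $\kappa\cos(P_*+\eta_0)=\cos1$. Near $P_*$ define $\Theta(P)=\arccos\Delta(P)$. Then
$$\Theta''=-(\kappa^2-1)\frac{\cos\Theta}{\sin^3\Theta}+o(1)$$
is bounded away from zero.

The function $G(n)=n\Theta(\tau/n)$ satisfies $G'=\Theta-P\Theta'$ and $|G''|\asymp P^2/n$. Hence there is an integer $n_0$ with $\tau/n_0=P_*+O(1/P)$ and with $G'(n_0)$ within $O(P^2/n)$ of $2\pi\mathbb Z$. For $0\le j\le C\sqrt n/P$, the values $G(n_0+j)$ go around the circle in steps $O(P/\sqrt n)$. We can therefore prescribe $n(\theta-\Theta)$ with accuracy $O(P/\sqrt n)$.

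Now add a complex energy $E$ to $b$, with $|E|\le1/P$. The half-trace becomes $\kappa\cos(P+PE/2+\eta_0)+o(1)$, uniformly. By Rouché's theorem and Cauchy's estimate, there is just one eigenvalue in $|E|\le c/P$, namely
$$\sigma_1=(c_0+o(1))(\theta-\Theta)/P,\qquad c_0\ne0.$$
The required value of $n(\theta-\Theta)$ has size $K\epsilon P\tau\asymp KP\tau^{-1/4}$. This tends to zero and is much larger than $P/\sqrt n$, so it can be attained. Statement (a) follows by variation of constants, since the fundamental matrix is bounded over one period.

The period matrix converges to a real matrix with eigenvalues $e^{\pm i}$. It follows that $\sqrt P\Psi_1$ is bounded and that its constant flux $\operatorname{Im}(P\Psi_1'\bar\Psi_1)$ is bounded away from zero. Together with $\|\Psi_1'\|^2=\int(b+\sigma_1)|\Psi_1|^2$, this gives the first two estimates.

Near $P/2$ write $\sqrt P\Psi_1=C_+e^{ix}+C_-e^{-ix}+o(1)$. Neither coefficient can tend to zero along a subsequence, since the limit would be a wave crossing the barrier without reflection. Integrating
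$$\big(\Psi_1'^2+(b+\sigma_1)\Psi_1^2\big)'=-2p'\Psi_1^2$$
gives $P\int p'\Psi_1^2=-2(1-e^{-2i\theta})C_+C_-+o(1)$. This proves the last estimate. ∎

### 3.2 Amplitude equations

Put $\Psi_0=p'$, $\Psi_{-1}=\bar\Psi_1$ and $\sigma_{-1}=\sigma_1$. For even $l\ne0$ put $\Psi_l=\Phi_{l\theta}/\|\Phi_{l\theta}\|$ and $\sigma_l=\sigma(l\theta)$, reducing $l\theta$ modulo $2\pi$. Since $\pi$ is irrational, $\sigma_l\asymp\epsilon$ for each fixed even $l\neq0$. Likewise, Lemma 2(a) gives $\|L_{l\theta}^{-1}\|\lesssim1$ for each fixed odd $l$ with $|l|\ge3$.

For $l=\pm1$ or $l$ even, the number
$$N_l=\|\Psi_l'\|^2-\tfrac2\tau\langle\Psi_l',\Psi_l\rangle$$
has modulus $\asymp1$. Hence the map
$$(y,q)\longmapsto L_{l\theta}y+(-1)^lq\big(\Psi_l''+\tfrac2\tau\Psi_l'\big),\qquad y\perp\Psi_l,\ q\in\mathbb C,\tag{3}$$
has an inverse of norm $\lesssim1$.

Set $\gamma_{\pm1}=1$, and $\gamma_l=(3+|l|)/5$ for even $l\ne0$. For those $l$ with $\gamma_l\le M$, introduce amplitudes $\zeta_l=\bar\zeta_{-l}$ of *weight* $\gamma_l$ and *charge* $l$. Treat each small number $\sigma_l$ as a further variable, of weight $1$ and charge $0$. Weights and charges add in monomials. A monomial of degree $j$ and charge $l$ has weight at least $(3j+|l|)/5$.

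We seek polynomials $U(x,\zeta)=p+\sum\zeta_l\Psi_l+\cdots$ and $F_l(\zeta)$, where $F_l$ has charge $l$ and no terms of degree below two. In $U$, a monomial of charge $l$ is to have its coefficient in $\mathcal H_{l\theta}$. Define
$$Y=F_0\partial_x+\sum_{l\ne0}F_l\partial_{\zeta_l},\qquad\mathcal X=\partial_x+Y/\tau,\qquad \mathcal R=(\mathcal X^2U)\circ\varphi_\tau-f(U),$$
where $\varphi$ is the flow of $\mathcal X$. Thus $\mathcal R$ is the residual of $U$ in (2).

**Lemma 3.** *There are such polynomials, with $U$ real and all coefficients and their $x$-derivatives $\lesssim1$, for which the Taylor series of $\mathcal R$ has no terms of weight at most $M$.*

*Proof.* Composition with $\varphi_\tau$ is $e^Y$ followed by the shift $x\mapsto x+\tau$. The shift multiplies a coefficient of charge $l$ by $(-1)^l$. The terms of degree zero vanish, and we count $L_{l\theta}\zeta_l\Psi_l=\sigma_l\zeta_l\Psi_l$ as having degree two.

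Proceed by induction on the degree. For a monomial of charge $l$ and weight at most $M$, its coefficient in $\mathcal R$ is (3), applied to its coefficients in $U$ and $F_l$, plus known terms. For odd $|l|\ge3$ there is no $F_l$, and the operator is just $L_{l\theta}$. In both cases we can invert it. Uniqueness of the solution gives reality. ∎

By Taylor's theorem, $\mathcal R=\tilde O(\epsilon^M)$ whenever $|\zeta_l|\lesssim\epsilon^{\gamma_l}$. Projecting the quadratic terms gives
$$(-1)^lN_lF_l=\sigma_l\zeta_l+\sum_{i+j=l}\langle\Psi_i\Psi_j,\Psi_l\rangle\zeta_i\zeta_j+\text{terms of degree}\ge3.$$
When $i,j,l$ are even, the coefficient is $\tilde O(\sqrt\epsilon)$, by Lemma 1 and $\int p'^3=0$. Also, every monomial of $F_1$ contains $\zeta_{\pm1}$. With $\Gamma=\int\Psi_2\bar\Psi_1^2$, we obtain $F_0=\tilde O(\epsilon^2)$ and
$$\begin{aligned}N_1F_1&=-\sigma_1\zeta_1-2\Gamma\zeta_2\bar\zeta_1+\tilde O(\epsilon^2|\zeta_1|),\\ N_2F_2&=\sigma_2\zeta_2+\bar\Gamma\zeta_1^2+\tilde O(\epsilon^{2.9}),\\ N_lF_l&=\sigma_l\zeta_l+\tilde O(\epsilon^{\gamma_l+1.1})\qquad(l\ge4).\end{aligned}\tag{4}$$
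Lemmas 1 and 2 give $|\Gamma|\asymp1/P$, $\arg N_l=\tilde O(\sqrt\epsilon/\tau)$ for even $l$, and
$$N_1=|N_1|e^{-i\beta},\qquad|\beta|\asymp1/\tau.$$

Put $\lambda=\sigma_1/|N_1|$ and rescale by
$$T=\frac{\lambda t}\tau,\qquad w=-\frac{2\Gamma\zeta_2}{\sigma_1},\qquad z=\Big(\frac{2|\Gamma|^2}{\sigma_1\lambda|N_2|}\Big)^{1/2}\zeta_1,\qquad\nu=\frac{\sigma_2}{|N_2|\lambda}\asymp\frac1{KP}.$$
Suppose that $|z|,|w|\le8$ and that $|\zeta_l|\le\epsilon^{\gamma_l}$ for $l\ge4$. Allow also a forcing $\alpha_1$ with $|\alpha_1|\le\tau^{-M}$. The equations $\tau\dot\zeta_1=F_1+\alpha_1$ and $\tau\dot\zeta_2=F_2$ become
$$\frac{dz}{dT}=e^{i\beta}(-z+w\bar z)+E_1,\qquad\frac{dw}{dT}=\nu w-z^2+E_2,\tag{5}$$
where, with $\eta=\tau^{-1.1}$,
$$|E_1|\le\eta|z|+\tau^{3-M},\qquad|E_2|\le\eta.$$
The important point is that $\eta\ll\nu|\beta|$. We take $\beta>0$, conjugating if necessary.

### 3.3 The return map

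Define $Z=|z|^2$, $R=|w|$ and
$$Re^{i\vartheta}=e^{i\beta}w\bar z^2/|z|^2=A+i(B+\sin\beta).$$
Let $H(r)=r-\log r$. For $A\in(1,3)\setminus\{2\}$, define $g(A)>1$ by $H(g(A))=H(|2-A|)$. Put
$$I_0=[1.5,\,1.95],\qquad I_1=[2.05,\,2.9].$$

**Lemma 4.** *Let a solution of (5), with any errors obeying the stated bounds, start at $Z=\nu^2$, $A=A_0\in I_0\cup I_1$ and $|B|\le\sqrt\nu\beta$. After a time $\asymp1/\nu$ it next crosses $Z=\nu^2$ upward. The crossing is transversal, and there*
$$|B|\le\sqrt\nu\beta,\qquad A=g(A_0)+O(1/K)+o(1).$$
*During this cycle $|z|,|w|\le6$, the set $\{Z\ge0.15\}$ is an interval, and $\max Z=(A_0-1)^2+o(1)$.*

*Proof.* Constants in this proof do not depend on $K$ or $M$, and primes mean $d/dT$. As long as $|E_1|\le2\eta|z|$,
$$\begin{aligned}Z'&=2Z(A-1+O(\eta)),\\ A'&=\nu A-Z+2B(B+\sin\beta)+O(\eta),\\ B'&=(\nu-2A)B+(\nu-Z)\sin\beta+O(\eta).\end{aligned}\tag{6}$$
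Over a time $O(1/\nu)$ the first equation keeps $|z|\ge\tau^{-CK}$. So the condition on $E_1$ persists if $M\ge CK+40$.

*The burst.* While $|B|\le\nu$, the quantity $Z+(A-1)^2$ has derivative $O(\nu)$. Where $Z\le0.01$, the variable $Z$ grows or decays exponentially. Where $Z\ge0.01$, the variable $A$ decreases at a rate bounded below. Thus $Z$ rises to $(A_0-1)^2+o(1)$ and falls back to $\nu^2$ in time $O(\log(1/\nu))$, ending with $A=2-A_0+o(1)$. Gronwall's inequality gives $|B|\le\nu^{-C}\beta$ throughout, which justifies the assumption $|B|\le\nu$.

Before $Z$ reaches $0.01$ we have $B\le\sqrt\nu\beta$. The time spent in $Z\ge0.01$ is bounded above and below, and there $B'\le(\nu-2A)B-\beta/200$. Hence $B\le-c\beta$ at the end of that time.

*The phase reversal.* After the burst, while $Z\le\nu^2$ and $R\le6$,
$$R'=\nu R+O(\nu^2),\qquad\vartheta'=-(2R+o(1))\sin\vartheta+O(\beta).\tag{7}$$
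If $A_0\in I_0$, then $\vartheta$ starts and stays near $0$.

If $A_0\in I_1$, then $A\le-0.04$ from the moment when $Z$ falls to $0.01$ until $|B|=\sqrt\beta$. During this time (6) gives $B'\le0.07B<0$. Afterwards, (7) makes $\log|\tan(\vartheta/2)|$ decrease at a rate bounded below. So within time $O(\log\tau)$ we reach $|\vartheta|\le\sqrt\beta$, and this inequality persists. Meanwhile $R$ changes by a factor $1+O(1/K)$. It therefore stays below $0.95$, and $Z$ keeps decreasing.

*The return.* From then on $A=R+o(1)$. Integrating (6) and (7) gives
$$\tfrac\nu2\log(Z/\nu^2)=H(R)-H(|2-A_0|)+O(1/K)+o(1).$$
Since $Z$ decreases while $R<1-o(1)$, it returns to $\nu^2$ at $R=g(A_0)+O(1/K)+o(1)$. This value lies in $(1.05,5)$, so the crossing is transversal.

Before the return, $A\ge0.04$ for a time at least $cK\log\tau$. The last equation of (6) then gives $|B|\le C\nu\beta+\tau^{-c'K}\le\sqrt\nu\beta$ for large $K$. ∎

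The inequalities $H(0.5)<H(2)$, $H(0.05)>H(3)$ and $H(0.9)<H(1.4)$ give
$$g(1.5)<2,\qquad g(1.95)=g(2.05)>3,\qquad g(2.9)<1.4.\tag{8}$$
Thus, for large $K$, returns from the two endpoints of $I_0$ lie on opposite sides of $I_1$. Returns from the endpoints of $I_1$ lie on opposite sides of $I_0\cup I_1$, in reversed order.

## 4 Feedback and Exact Chaotic Solutions

We now correct the approximate solutions. A small feedback in the amplitude equations absorbs the part of the residual that the linearized equation cannot remove. Lemma 4 is insensitive to this feedback.

### 4.1 The correction equation

Call a path $\mathbf z(t)=(x(t),\zeta(t))$, $t\in\mathbb R$, *admissible* if $x(0)=0$ and
$$|z|,|w|\le8,\qquad|\zeta_l|+|\dot\zeta_l|\le\epsilon^{\gamma_l}\ \ (l\ge4),\qquad\tau\|(\dot x-1,\dot\zeta)\|_{W^{3,\infty}}\le P^{C_1}\epsilon^2.$$
Here $C_1$ is fixed so large that all $F_l=o(P^{C_1}\epsilon^2)$ in this region.

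Write $v(t)=U(\mathbf z(t))$, and let $\chi_a$ now mean $\chi_a(x(t))$. Let $\alpha$ have components $\alpha_0$ along $x$ and $\alpha_{\pm1}$ along $\zeta_{\pm1}$. If the path solves
$$\dot{\mathbf z}=\mathcal X(\mathbf z)+\alpha/\tau,\tag{9}$$
then variation of constants gives $v''(t+\tau)-f(v(t))=\mathcal R(\mathbf z(t))+\mathcal B\alpha(t)$, where
$$\mathcal B\alpha(t)=\frac1\tau\int_t^{t+\tau}\!D\big((\mathcal X^2U)\circ\varphi_{t+\tau-t'}\big)(\mathbf z(t'))\,\alpha(t')\,dt'+\frac1\tau\Big[D(\mathcal XU)(\mathbf z)\alpha+\big(DU(\mathbf z)\alpha\big)'\Big](t+\tau).$$

Set $\mathcal Ly=y''(\cdot+\tau)-f'(v)y$. For a sequence $a$ and a function $s$, put $X=(a,s,\alpha)$ and $y=\chi_av'+s$. Where (9) holds, $u=v+y$ solves (2) precisely when
$$\mathcal AX=-\mathcal N(X),\tag{10}$$
with
$$\mathcal AX=[\mathcal L,\chi_a]v'+\mathcal Ls+\mathcal B\alpha,\qquad\mathcal N(X)=\mathcal R(\mathbf z)+\chi_a\big(\mathcal R(\mathbf z)+\mathcal B\alpha\big)'+y^2.$$
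These two formulas make sense for every admissible path. Let $\|X\|_\infty$ be the norm in $\ell^\infty\times W^{2,\infty}\times W^{3,\infty}$.

### 4.2 The linear problem

**Lemma 5.** *For every admissible path and every real $q\in L^\infty$, the equation $\mathcal AX=q$ has a real solution with $\|X\|_\infty\le\tau^8\|q\|_\infty$.*

*Proof.* We complexify and first work in $L^2(\mathbb R)$ and $\ell^2$. Put $(\nabla a)_j=a_{j+1}-a_j$ and $(\nabla_na)_j=a_{j+n}-a_j$, and define
$$[a]=\|\nabla a\|+\|\nabla_na\|+\|a\|/\tau,$$
$$|X|=\epsilon[a]+\|\nabla_na\|+\frac\rho\tau\|s\|_{H^2}+\rho\|\alpha\|_{H^4},\qquad|q|_*=\rho\|q\|+\sup_{[c]\le1}\Big|\int q\chi_cp'\Big|.$$
Note that $\rho\|q\|\le|q|_*\lesssim\tau\|q\|$.

*Step 1: the pulse train.* Setting $v=p$ and $x=t$, and keeping the leading part of $\mathcal B$, gives the operator $\mathcal A_0X=\mathcal L_0(\chi_ap'+s)+\mathcal B_0\alpha$, where
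$$\mathcal B_0\alpha(t)=\frac1\tau\sum_{l=0,\pm1}\Big[\Psi_l''(t+\tau)\int_t^{t+\tau}\alpha_l+(2\Psi_l'\alpha_l+\Psi_l\alpha_l')(t+\tau)\Big].$$
We construct a right inverse $G_0$ with $|G_0q|\lesssim|q|_*$.

The Bloch transform reduces this to the spaces $\mathcal H_k$, $|k|\le\pi$. There $\chi_ap'$ becomes $\hat a\phi_k$. With $m=e^{ink}$, the norm $[a]$ has weight $\omega=|k|+|m-1|+1/\tau$. We may therefore normalize
$$\rho\|q\|+|\langle q,\phi_k\rangle|/\omega=1.$$

The imaginary part of $\langle L_ky,y\rangle$ gives $|\operatorname{Im}m|\,\|y'\|^2\le\|L_ky\|\|y\|$. Testing against a bump near $P/2$, where $b\approx1$, and using Poincaré's inequality gives $\|y\|\lesssim\|y'\|+\|L_ky\|$. Consequently
$$|\operatorname{Im}m|\,\|y\|_{H^2}\lesssim\|L_ky\|.\tag{11}$$
If $|\operatorname{Im}m|\ge1/\tau$, take $s=L_k^{-1}q$ and $a=\alpha=0$. Then $\|s\|_{H^2}\lesssim\tau\|q\|$, which suffices. Otherwise $k$ is within $2/(n\tau)$ of some $k_j=\pi j/n$, and there are three cases.

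- **$j$ odd and $k_j\ne\pm\theta$.** By (11), $\|(\partial^2+b)y\|\lesssim\|L_ky\|$. Lemma 2(a) then gives $\|L_k^{-1}\|\lesssim\tau$, and we take the same solution.

- **$k_j=l\theta$ with $l\in\{0,\pm1\}$.** Take $a=0$, and let $\alpha_l$ be a multiple of $e^{i(k-l\theta)t/P}$. After removing this exponential, the equation is an $\tilde O(1/\tau)$ perturbation of (3). So it has a solution with $\|s\|_{H^2}+|\hat\alpha_l|\lesssim\|q\|$.

- **$j$ even and $k_j\ne0$.** Here $\omega\asymp|k|$. Take $\alpha=0$ and solve $L_k(\hat a\Phi_k+s_1)=q$ with $s_1\perp\Phi_k$. Projection gives $\|s_1\|_{H^2}\lesssim\|q\|+|m-1||\hat a|$ and
$$\big(\sigma(k)\|\Phi_k\|^2+(1-m)\|\Phi_k'\|^2\big)\hat a=\langle q,\Phi_k\rangle+\tilde O(|m-1|\,\|s_1\|).$$
Since $\sigma(k)>0$ and $\operatorname{Re}(1-m)\ge0$, the terms on the left cannot cancel. Lemma 1 yields
$$(\epsilon k^2+|m-1|)\,|\hat a|\lesssim|k|+|m-1|/\rho.$$
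Hence $(\epsilon\omega+|m-1|)|\hat a|\lesssim1$. The function $s=s_1+\hat a(\Phi_k-\phi_k)$ has $H^2$ norm $\lesssim\epsilon^{-1/2}\le\tau/\rho$.

Plancherel's theorem completes Step 1.

*Step 2: an admissible path.* We call an error *negligible* if its $L^2$ norm is
$$\lesssim\epsilon^2([a]+\|s\|_{H^2})+\epsilon(\|\nabla_na\|+\|\alpha\|_{H^1}).$$
Such an error has $|\cdot|_*$ norm $\lesssim\rho|X|$.

Regard $s$, $\alpha$ and $v$ as functions of $x(t)$, and label the equation at time $t$ by $x(t+\tau)-\tau$. This label differs from $x(t)$ by $\tilde O(\epsilon^2)$. With this choice the discrepancy in the shift never acts on $s''$. So, up to negligible errors, we may compute as if $x=t$ and replace $\mathcal B$ by $\mathcal B_0$.

Write $v_+=v(\cdot+\tau)$. Admissibility and $L_{l\theta}\Psi_l=\sigma_l\Psi_l$ give
$$v-p=\tilde O(\epsilon),\qquad v(\cdot+2\tau)-v=\tilde O(\epsilon^2)\quad\text{in }C^3,\qquad v_+'''-f'(v)v'=\tilde O(\epsilon^2).\tag{12}$$
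In particular $\|(\mathcal A-\mathcal A_0)X\|\lesssim|X|$. We claim also that
$$\Big|\int(\mathcal AX)\chi_cv'-\int(\mathcal A_0X)\chi_cp'\Big|\lesssim\rho|X|[c].\tag{13}$$

The $\alpha$ terms contribute $\lesssim\epsilon\|\alpha\|_{H^1}\|c\|$, which is acceptable.

For the $s$ terms, use the adjoint $\mathcal L^*\psi=\psi''(\cdot-\tau)-f'(v)\psi$. By (12), $\mathcal L^*v'=\tilde O(\epsilon^2)$. The commutator $[\mathcal L^*,\chi_c]v'$ involves only $\nabla c$ and $\nabla_nc$. So the contribution is $\lesssim\epsilon\|s\|[c]\le\rho|X|[c]$.

For the $a$ terms, put $\tilde\chi=\chi_a(\cdot+\tau)$. Then
$$[\mathcal L,\chi_a]v'=\chi_{\nabla_na}v_+'''+2\tilde\chi'v_+''+\tilde\chi''v_+'.$$
The first term contributes $\lesssim\epsilon\|\nabla_na\|\|c\|$. After integration by parts, the pairing of the other two with $\chi_cv'$ is
$$\int\tilde\chi'\chi_c\,W-\int\tilde\chi'\chi_c'\,v_+'v',\qquad W=v_+''v'-v_+'v''.$$
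On the support of $\tilde\chi'$, the derivatives of $p$ are $O(\sqrt\epsilon)$. So both $W$ and $v_+'v'-p'^2$ are $\tilde O(\epsilon^{3/2})$ there. The second integral thus differs from its unperturbed value by $\lesssim\epsilon^{3/2}[a][c]$.

The first integral vanishes for $v=p$. By (12), $W(\cdot+\tau)=-W+\tilde O(\epsilon^2)$. Averaging the integral with its translate by $\tau$ bounds it by
$$\epsilon^{3/2}\big(\|\nabla_na\|\|c\|+\|\nabla a\|\|\nabla_nc\|\big)+\epsilon^2\|\nabla a\|\|c\|\lesssim\rho^2|X|[c].$$
This proves (13).

Now take $X=G_0q$. Replacing $v'$ by $p'$ in the first integral of (13) costs $\lesssim\epsilon\tau\|\mathcal AX\|[c]\lesssim\rho|q|_*[c]$. Therefore
$$|\mathcal AG_0q-q|_*\lesssim\rho|q|_*.$$
Since $\rho\asymp\tau^{-1/8}$, a Neumann series gives a right inverse $G$ of $\mathcal A$. Its norm from $L^2$ to $\ell^2\times H^2\times H^4$ is at most $\tau^4$.

*Step 3: bounded data.* Choose smooth cutoffs $\pi_j$ on the length scale $\tau^6$ with $\sum\pi_j^2=1$. They act on sequences through their values at the pulses. The operator $\mathcal A$ has range of dependence $O(\tau)$, so $\|[\mathcal A,\pi_j]\|\lesssim\tau^{-5}$. Hence
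$$\mathcal A\sum_j\pi_jG\pi_j=I+\tilde O(\tau^{-1})$$
in the norm $\sup_j\|\pi_jq\|$. This norm is $O(\tau^3\|q\|_\infty)$. A second Neumann series and Sobolev embedding give the stated bounds, with the bound on $s''$ coming from the equation. Finally, take the real part. ∎

### 4.3 Proof of Theorem (i)

We use the Kakutani–Fan theorem [15]. It states that a set-valued self-map of a compact convex subset of a locally convex space has a fixed point if its graph is closed and its values are nonempty and convex.

Fix an allowed sequence $\iota_0,\iota_1,\dots$. Consider triples $(A_0,\mathbf z,X)$ with $A_0\in I_{\iota_0}$, $\mathbf z$ admissible and $\|X\|_\infty\le\tau^{-M}$. Give $\mathbf z,s,\alpha$ the topologies $C^3_{\rm loc},C^1_{\rm loc},C^2_{\rm loc}$, and give $a$ pointwise convergence. The triples form a compact convex set. We define the three components of the map in turn.

*The new correction* is any $X'$ in the ball with $\mathcal AX'=-\mathcal N(X)$. Since $\|\mathcal N(X)\|_\infty\lesssim\epsilon^M$ and $M\ge40$, Lemma 5 shows that such an $X'$ exists. These sets are convex. Passing to limits in distributions shows that the graph is closed.

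*The new path* is obtained as follows. Solve the $x,\zeta_1,\zeta_2$ equations of (9) with the given $\alpha$ and the given $\zeta_l$, $l\ge4$. Start from $x=0$, $z=\nu$, $A=A_0$ and $B=0$. To keep the solution global, multiply the $\zeta_1,\zeta_2$ equations by a cutoff equal to $1$ for $|z|,|w|\le7$ and to $0$ if either exceeds $8$.

For $l\ge4$, take the unique bounded solution of
$$\tau\dot\zeta_l'=(\sigma_l/N_l)\zeta_l'+\big(F_l-\sigma_l\zeta_l/N_l\big)(\mathbf z),$$
where $\zeta_l'$ denotes the new component. Since $\operatorname{Re}(\sigma_l/N_l)\asymp\epsilon$, (4) gives $|\zeta_l'|\lesssim\epsilon^{\gamma_l+0.1}$. The derivative bounds follow from the equations. Thus the new path is admissible, and it depends continuously on the triple.

*The new initial value* is chosen from the return values $A_1,A_2,\dots$ of the new path, to which Lemma 4 applies. Suppose there is a first $j$ with $A_j\notin I_{\iota_j}$. Give the triple the sign
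$$\pm(-1)^{\iota_0+\dots+\iota_{j-1}},$$
taking $+$ if $A_j$ lies to the right of $I_{\iota_j}$ and $-$ otherwise.

By (8), a return at an endpoint of its interval is followed by a departure. That departure has the same sign as one through the endpoint itself. Together with transversality, this shows that the triples of each sign form an open set. It also shows that triples with $A_0$ at the left endpoint are negative, and those with $A_0$ at the right endpoint are positive.

Assign the left endpoint to positive triples, the right endpoint to negative triples, and the whole interval to all others. This assignment has a closed graph.

A fixed point of the combined map cannot have a sign. Hence $A_j\in I_{\iota_j}$ for all $j$, and the cutoff is inactive for $t\ge0$. Equations (9) and (10) both hold, so $u=v+\chi_av'+s$ solves (2) for $t\ge0$. It satisfies $-1\le u\le2$.

It remains to read off the symbols. We have
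$$u(t+\tau)-u(t)=-4\operatorname{Re}\big(\zeta_1\Psi_1(x)\big)+\tilde O(\epsilon^2),$$
and $\Psi_1^2$ has zero integral over $n$ periods. So the integral defining $\mathcal E$ equals $8n|\zeta_1|^2+\tilde O(\tau\epsilon^3)$. For a suitable $c_\tau$, therefore, $\mathcal E=Z+o(1)$ uniformly.

By Lemma 4, any continuous function within $0.02$ of $Z$ has exactly one burst per cycle. Its height is below $1$ if $A_j\in I_0$ and above $1$ if $A_j\in I_1$. Each cycle lasts a time
$$\asymp\tau/(\lambda\nu)\asymp\tau/\epsilon\asymp\tau^{9/4}.$$

For a two-sided sequence, apply the construction to $\iota_{-j},\iota_{-j+1},\dots$ and translate cycle $0$ to start at $t=0$. A locally uniform limit as $j\to\infty$ gives the required solution in $\Omega_\tau$.

Solutions with different words $\iota_0\dots\iota_{j-1}$ have activities differing by at least $0.01$ somewhere in $[0,Cj\tau^{9/4}]$. There are at least $((1+\sqrt5)/2)^j$ such words, and $\mathcal E$ is uniformly continuous on $\Omega_\tau$. The entropy is therefore at least $c\tau^{-9/4}$. ∎

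The recovery term proposed in [4] to control chaos adds a delayed linear term to (1). In (10) it adds to $\mathcal N$ a continuous term bounded by a constant times the recovery rate. Hence, for fixed $\xi,\mu,\delta$ with $\tau\ge\tau_*$, all the burst sequences survive sufficiently weak recovery, whatever the recovery time.

## 5 Discussion

The planar small-world model has a critical length beyond which it is chaotic on every scale. This holds for the delay equation itself, with a quantitative entropy bound and with no exceptional parameter values. The mechanism differs from period doubling in the logistic map. A long delay supports many pulse trains, and Lemma 2 shows that one of them is always close enough to resonance.

The result has three limitations. The constant $\tau_*$ is not computed, and the range $1/\sqrt2\le\tau<\tau_*$ is left open. We prove an invariant chaotic set and do not claim that it attracts; its solutions also have $V<0$ between pulses, which (1) permits but which has no literal meaning as a volume. Finally, the proof uses the pulse of $u''=f(u)$, so it does not settle the corresponding question for $d=1$ or $d\ge3$.
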